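\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{introthm}{Theorem}
\newcommand{\PP}{{\bf P}^2}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\Inst}{\mathrm{Inst}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\begin{center}
{\large\bf MIXED HODGE STRUCTURES IN FAMILIES AND\\
PERVERSE COHERENT SHEAVES\\ ON THE PROJECTIVE PLANE}
\end{center}
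\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\bf Abstract}\end{center}

Penacchio identified mixed Hodge structures with the equivariant vector bundles on $\PP$ that are trivial on a given line. His functor is not exact, and it applies to a family only when the relative position of the filtrations is constant. We remove both restrictions by changing the bundle at one point. Every staircase in $\Z^2$ gives an exact equivalence, over an arbitrary base, between families of mixed Hodge structures and a class of equivariant perfect complexes. It extends to derived categories over a field, and it yields a description of variations of mixed Hodge structure by flat families of sheaves. The staircase functors are precisely the minimal exact extensions of the Rees construction.

We then identify the moduli of mixed Hodge structures with a torus fixed locus in the Uhlenbeck space, for the optimal range of charges, and determine all possible relative positions of a Hodge filtration and its conjugate. We also disprove, and correct, Penacchio's conjecture on flattening stratifications.

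\medskip
\noindent{\bf Keywords:} Mixed Hodge structures, Equivariant sheaves, Instantons.\\
{\bf MSC-class:} 14C30, 14D07, 14J60.

\tableofcontents

\section{Introduction}

A mixed Hodge structure $H$ is a vector space with three opposed filtrations $W,F,G$, where $G=\overline F$ in the real case. Following ideas of Simpson \cite{Si} and Sabbah, and in parallel with Klyachko \cite{Kl}, Penacchio \cite{Pe1,Pe2} attached to $H$ a Rees bundle $\xi(H)$ on $\PP$, equivariant under the torus $\T$. He proved that $\xi$ is an equivalence onto the equivariant bundles that are semistable of slope $0$, that is trivial, on the line $L$ associated with $W$. The integer $\alpha(H)=c_2(\xi(H))$ is his $\R$-split level.

The fixed point $P\notin L$ causes two difficulties. The functor $\xi$ is not exact at $P$. Moreover $\alpha$ jumps in families, so the Rees bundles of the members of a family need not form a flat family. The relative dictionary \cite[Th\'eor\`eme 4]{Pe1} therefore assumes a hypothesis {\bf (H)}: the pairwise intersections of the filtrations are subbundles. Payne's relative form of Klyachko's theorem \cite{Pa} has the same rank conditions. They already fail for the universal extension of $\R(-1)$ by $\R(0)$. Penacchio leaves open the description of variations and the compactness of the moduli stack, and he conjectures that the strata of $\alpha$ are flattening strata.

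Later work avoids the point $P$. Kapranov \cite{Ka} transforms bundles on $\PP\setminus P$ into connections on an affine plane and computes extension groups there; see also Goncharov \cite{Go}. Bakker, Brunebarbe and Tsimerman \cite[\S4]{BBT} give a twistor version on the total space of a line bundle over ${\bf P}^1$. Here we keep the compact surface, which carries the Chern classes and the moduli theory, and we remove {\bf (H)}.

\begin{center}{\bf *}\end{center}

The text has four parts. The first constructs the functors and the second establishes the dictionary. The third applies it to moduli and the fourth to variations.

\begin{center}{\bf **}\end{center}

$\bullet$ A \emph{staircase} is a subset $\Omega\subset\Z^2$ that is stable under decreasing either coordinate, and that meets every row and every column without containing any of them. Its \emph{border} $\partial\Omega$ is the set of $m\in\Omega$ with $m+(1,1)\notin\Omega$. The basic example is $\Omega_0=\{p+q\le0\}$. In the first part (\S2), a staircase is used to extend equivariant complexes across a fixed point. This is a bigraded form of the window method of Segal \cite{Se} and Halpern-Leistner \cite{HL}.

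\medskip
$\bullet$ The second part (\S3) contains the main result.

\begin{introthm}{\bf 1} Let $S$ be any locally ringed space and $\Omega$ a staircase. There is an exact equivalence $\Phi_\Omega$, compatible with base change, between all families of mixed Hodge structures over $S$ and the equivariant perfect complexes $E$ on $S\times\PP$ such that, for every $x\in S$, the restriction $E_x|_L$ is a trivial bundle and the weights of $E_x|_P$ lie in $\partial\Omega$.
\end{introthm}

There are versions for real structures and for arbitrary triples of filtrations. For Hodge weights $\ge0$, the values of $\Phi_{\Omega_0}$ are flat families of torsion-free sheaves. Over a point these are the direct images of the auxiliary bundles on the blown-up plane used in \cite[\S2.6]{Pe1} to compute $c_2$. Over a field, $\Phi_\Omega$ extends to an equivalence of triangulated categories (Theorem \ref{derived}). The choice of a staircase cannot be avoided.

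\begin{introthm}{\bf 3} Let $\sigma$ be a functorial extension of $\xi|_{\PP\setminus P}$ by perverse coherent sheaves, over an infinite field. If $\sigma$ is exact, or if it is defined in families, there is a staircase $\Omega$ with $c_2(\sigma(H))\ge c_2(\Phi_\Omega(H))$ for all $H$. Equality holds for all $H$ only if $\sigma\cong\Phi_\Omega$.
\end{introthm}

$\bullet$ In the third part (\S4) we fix Hodge numbers $h=(h^{p,q})$. We determine all the possible numbers $s^{p,q}=\dim\Gr_F^p\Gr_G^qH$, for complex and for real structures (Theorem \ref{strata}). In particular the maximum of $\alpha$ is
\[
c(h)=\sum_{p,q}\min\Big(\sum_{a\ge p,\,b\ge q}h^{a,b},\ \sum_{a<p,\,b<q}h^{a,b}\Big).
\]

\begin{introthm}{\bf 5} The torus fixed scheme of type $h$ in the Uhlenbeck space of charge $c$ embeds in the space of mixed Hodge structures with given graded part of type $h$. Its image is $\{\alpha\le c\}$, and the embedding is an isomorphism exactly when $c\ge c(h)$.
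\end{introthm}

This answers the compactness question: limits always exist as ideal instantons, but not always as bundles. For the relation between Uhlenbeck spaces and perverse coherent sheaves, which goes back to Drinfeld, see \cite[\S5]{BFG}. Keller and Scherotzke \cite{KS} prove the analogous fact that the affine graded quiver varieties of a connected acyclic non-Dynkin quiver are affine spaces.

\medskip
$\bullet$ The fourth part (\S5) gives a counterexample to the flattening conjecture and a corrected statement. It then describes variations of mixed Hodge structure, without {\bf (H)}, as flat families of sheaves with a connection (Theorem \ref{var}). Admissibility and limit mixed Hodge structures are not treated.

\section{Construction of a complex on $\PP$ associated with three filtrations}

\subsection{Filtrations}

Let $S$ be a locally ringed space. A bundle on $S$ is a locally free $\cO_S$-module of finite rank. Filtrations are always locally split by a basis.

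\begin{definition}
The objects of $\mathcal C_{3filtr}(S)$ are the bundles $V$ with an increasing filtration $W$ and two decreasing filtrations $F,G$. Its morphisms are all linear maps preserving the filtrations. The full subcategory $\MHS(S)$ consists of the objects for which each of the pairs $(W,F)$ and $(W,G)$ is locally split by a basis, and in every fibre
\begin{equation}\label{opp}
F^{p+1}\Gr^W_n\oplus G^q\Gr^W_n\xrightarrow{\ \sim\ }\Gr^W_n\qquad(p+q=n).
\end{equation}
\end{definition}

Nothing is required of the pair $(F,G)$. A sequence is called exact if it is exact on each step of each filtration. In $\MHS(S)$, a short sequence that is exact on $V$ is exact on all the bundles $F^p\cap W_n$ and $G^q\cap W_n$, because this is true in the fibres \cite[1.2.10]{De1}.

On the usual bases the splitting conditions are automatic.

\begin{lemma}\label{auto}
Suppose that a local section of $\cO_S$ vanishing at every point is zero. Then every object of $\mathcal C_{3filtr}(S)$ whose fibres satisfy \eqref{opp} lies in $\MHS(S)$.
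\end{lemma}

\begin{proof}
Locally choose $N$ with $F^{-N}=G^{-N}=V$. In a fibre with Hodge numbers $h$,
\[
\sum_{p>-N}\dim(F^p\cap W_n)+\sum_{q>-N}\dim(G^q\cap W_n)=\sum_{a+b\le n}(a+b+2N)h^{a,b}.
\]
The right side equals $\sum_{l\le n}(l+2N)\operatorname{rank}\Gr_l^W$, so it is locally constant. Each term on the left is upper semicontinuous, hence locally constant too. By the assumption on $\cO_S$, the kernel of the constant rank map $F^p\to V/W_n$ is a subbundle with the expected fibres. A basis of one fibre splitting $(W,F)$ therefore lifts to a local basis splitting $(W,F)$. The same holds for $G$.
\end{proof}

\subsection{Equivariant sheaves and Rees modules}

On $\PP$ put $D_i=\{u_i=0\}$, $L=D_0$, $P=(1:0:0)$, $u=u_1/u_0$ and $v=u_2/u_0$. For $\emptyset\ne I\subset\{0,1,2\}$, let $U_I$ be the chart where the $u_i$, $i\in I$, are invertible. Its algebra over $S$ is a subalgebra of $\cO_S[u^{\pm1},v^{\pm1}]$. We give $u^{-p}v^{-q}$ the degree, or \emph{weight}, $m=(p,q)$. We order $\Z^2$ componentwise and write $\one=(1,1)$.

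Let $Y\subset\PP$ be an invariant open set. An \emph{equivariant sheaf} on $S\times Y$ is a collection of sheaves of graded modules over the algebras of the charts $U_I\subset Y$, with compatible identifications of their localizations. For a scheme $S$ and quasi-coherent modules this is the usual notion, and everything below may be read in that category.

Complexes are taken in the bounded derived category, and their restrictions are derived. A complex $E$ is \emph{perfect} if, on each chart and locally on $S$, it is isomorphic to a bounded complex of finite graded free modules. It is a \emph{bundle} if one free module in cohomological degree $0$ suffices. The fibre $E_x$ at $x\in S$ is obtained by taking the stalk and then the derived base change to the residue field. We write $E_m$ for the part of degree $m$ of $E$ on the chart $U_0$.

\begin{lemma}\label{minimal}
Let $E$ be perfect on $S\times U_I$, let $x\in S$, and let $z$ be a point of the closed orbit of $U_I$. Over a neighbourhood of $x$, $E$ is isomorphic to a bounded complex of finite graded free modules whose differential vanishes at $(x,z)$.
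\end{lemma}

\begin{proof}
An entry of the differential is a function on $S$ times a monomial. If it is nonzero at $(x,z)$, the function is invertible near $x$ and the monomial is invertible on $U_I$. Gaussian elimination then splits off a contractible summand. Repeat until no such entry is left.
\end{proof}

We treat two cases together. In case (a), $H\in\mathcal C_{3filtr}(S)$ and $Z$ is the set of the three fixed points. In case (b), $H\in\MHS(S)$ and $Z=\{P\}$. Put $Y=\PP\setminus Z$. The Rees sheaf $\xi^\circ(H)$ on $S\times Y$ has the following pieces of degree $(p,q)$, where the last two columns occur only in case (b):
\[
\begin{array}{c|c|c|c||c|c}
U_{012}&U_{12}&U_{02}&U_{01}&U_2&U_1\\ \hline
V&W_{p+q}&F^p&G^q&F^p\cap W_{p+q}&G^q\cap W_{p+q}
\end{array}
\]
Over a field, Penacchio's bundle $\xi(H)$ is the extension with pieces $F^p\cap G^q$ on $U_0$. The next statement is essentially contained in \cite{Kl,Pe1,Pa}.

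\begin{proposition}\label{open}
The functor $\xi^\circ$ is exact and fully faithful. In case (a) its essential image consists of all equivariant bundles on $S\times Y$. In case (b) it consists of those whose fibres are trivial on $L$.
\end{proposition}

\begin{proof}
Exactness is read from the table. Given a bundle, let $V$ be its part of degree $0$ on $U_{012}$. A local homogeneous basis on any chart consists of elements $e\,u^{-p}v^{-q}$, where $e$ runs through a basis of $V$. So the modules on $U_{12},U_{02},U_{01}$ come from three filtrations. In case (b), bases on $U_2$ and $U_1$ split $(W,F)$ and $(W,G)$, and they generate the modules in the table. Conversely, splitting bases make these modules free. A morphism is determined by a linear map on $V$, and such a map extends exactly when it preserves the filtrations.

Over a field, the \v Cech complex of $\xi^\circ(H)(-D_1)|_L$ in degree $(p,q)$ is the map \eqref{opp}. A bundle on a projective line is trivial if and only if its twist by $\cO(-1)$ has no cohomology. This proves the last assertion.
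\end{proof}

Note that $h^{p,q}$ is the multiplicity of the weight $(p,q)$ in $H^0(L,\xi^\circ(H)|_L)=\Gr^WV$.

\subsection{Staircases, extension across a fixed point}

For a complex $M$ of graded $\cO_S[u,v]$-modules, let $\Gamma(M)$ be the local cohomology complex
\[
\Gamma(M)=\operatorname{Tot}\big(M\to M[u^{-1}]\oplus M[v^{-1}]\to M[(uv)^{-1}]\big).
\]

\begin{definition}
The complex $M$ is \emph{$\Omega$-normal} if $M_m$ is acyclic for $m\notin\Omega$ and $\Gamma(M)_m$ is acyclic for $m\in\Omega$.
\end{definition}

At the other fixed points we use the same definition, with the coordinates of the corresponding chart. Choose a staircase for each point of $Z$. A complex on $S\times\PP$ is \emph{normal} if it is so on the charts centred at the points of $Z$.

\begin{lemma}\label{window}
A perfect complex $M$ on $S\times U_0$ is $\Omega$-normal if and only if, for all $x\in S$, the weights of the cohomology of $M_x|_P$ lie in $\partial\Omega$.
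\end{lemma}

\begin{proof}
A free module generated in degree $m$ lives in degrees $\le m$, and its local cohomology lives in degrees $\ge m+\one$. It is thus normal if $m\in\partial\Omega$. With Lemma \ref{minimal}, this proves that the condition is sufficient.

Conversely let $M$ be normal. Its restriction to $S\times P$ is the Koszul complex of $(u,v)$ on $M$. In degree $m$ this involves the four pieces $M_{m'}$ with $m\le m'\le m+\one$. If $m\notin\Omega$, they are all acyclic. The Koszul complexes of $M$ and $\Gamma(M)$ are quasi-isomorphic, since the Koszul complex is acyclic once $u$ or $v$ is inverted. If $m+\one\in\Omega$, the four pieces of $\Gamma(M)$ are all acyclic. Only the degrees in $\partial\Omega$ remain.
\end{proof}

For a complex $E^\circ$ on $S\times Y$, let $C(E^\circ)$ be its \v Cech complex for the cover of $Y$ by its maximal charts, each term being pushed forward to $\PP$. Let $\theta$ be the functor which, on the chart centred at each point of $Z$, keeps only the pieces whose degree is in the chosen staircase. These pieces form a submodule, because the coordinates lower the degree. Each element of the quotient is killed by a power of either coordinate, because a staircase meets all rows and columns. Hence $\theta$ is an exact subfunctor of the identity, and it changes nothing on $Y$.

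\begin{proposition}\label{extend}
Restriction is an equivalence from the normal complexes on $S\times\PP$ to all complexes on $S\times Y$. Its quasi-inverse is $\theta C$.
\end{proposition}

\begin{proof}
The restriction of $\theta C(E^\circ)$ to $Y$ is the \v Cech resolution of $E^\circ$. Now work on a chart centred at a point of $Z$, with staircase $\Omega$. On each summand of $C=C(E^\circ)$ one of the coordinates is invertible, so $\Gamma(C)$ is acyclic. As $C/\theta C$ is torsion, $\Gamma(\theta C)\simeq(C/\theta C)[-1]$. This vanishes in the degrees of $\Omega$, so $\theta C$ is normal.

For a normal complex $E$, consider the natural maps $E\leftarrow\theta E\to\theta C(E|_Y)$. The first is a quasi-isomorphism. The cone $Q$ of $E\to C(E|_Y)$ is acyclic on $Y$, so $Q\simeq\Gamma(Q)\simeq\Gamma(E)[1]$ on the chart. Thus $\theta Q$ is acyclic, and the second map is a quasi-isomorphism as well.
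\end{proof}

\begin{definition}
The \emph{Rees complex} of $H$ is $\Phi(H)=\theta C\xi^\circ(H)$. In case (b) we denote it by $\Phi_\Omega(H)$.
\end{definition}

The charts $U_{02}$ and $U_{01}$ cover $U_0\setminus P$. So on $U_0$ the complex $C\xi^\circ(H)$ is quasi-isomorphic to $K(H)$, where
\begin{equation}\label{K}
K(H)_{p,q}=[F^p\oplus G^q\longrightarrow V]
\end{equation}
in cohomological degrees $0,1$. Thus $\Phi(H)_m\simeq K(H)_m$ for $m\in\Omega$, and $\Phi(H)_m=0$ otherwise.

\section{Dictionary without the hypothesis {\bf (H)}}

\subsection{Relative dictionary}

Suppose that $\cO_S$ is a $\C$-algebra with a conjugation. A real structure on $H$ is then an antilinear involution of $V$ preserving $W$ and exchanging $F$ and $G$. A real structure on an equivariant complex is an antilinear involution covering $\tau:(u_0:u_1:u_2)\mapsto(\bar u_0:\bar u_2:\bar u_1)$ and exchanging the degrees $(p,q)$ and $(q,p)$.

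\begin{theorem}\label{main}
Let $S$ be a locally ringed space. The Rees complex gives the following equivalences. They send short exact sequences to distinguished triangles and commute with every base change.
\begin{itemize}
\item[(a)] $\mathcal C_{3filtr}(S)$ is equivalent to the category of equivariant perfect complexes $E$ on $S\times\PP$ such that every $E_x$ is a bundle outside the three fixed points, and its weights at each fixed point lie in the border of the staircase chosen there.
\item[(b)] $\MHS(S)$ is equivalent to the category $\Inst_\Omega(S)$ of equivariant perfect complexes $E$ on $S\times\PP$ such that every $E_x|_L$ is a trivial bundle and the weights of $E_x|_P$ lie in $\partial\Omega$.
\item[(c)] If $\cO_S$ has a conjugation and $\Omega$ is symmetric in $p,q$, then real objects of $\MHS(S)$ are equivalent to real objects of $\Inst_\Omega(S)$.
\end{itemize}
\end{theorem}

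\begin{proof}
We first show that $\Phi(H)$ is perfect. It is a bundle on $Y$, so by symmetry it suffices to work on $U_0$. Locally on $S$, choose $N>0$ with $F^{-N}=G^{-N}=V$ and $F^N=G^N=0$. Then choose $N'\ge N$ such that $(N',-N)$ and $(-N,N')$ are outside $\Omega$. If $(p,q)\in\Omega$ and $p>N'$, then $q<-N$. In that case $F^p=0$ and $G^q=V$, so \eqref{K} is acyclic. The same holds if $q>N'$.

We may therefore replace $\Phi(H)$ by the part of $K(H)$ with degrees in $\Omega\cap\{p,q\le N'\}$. Split $F$ and $G$ \emph{separately}. Each of the two terms becomes a finite sum of modules $\cO_S\otimes_\Z J$, where $J$ is a monomial ideal of $\Z[u,v]$ with shifted grading. Such an ideal is free over $\Z$, and it has a graded free resolution of length at most one, given by the relations between consecutive generators. Hence $\Phi(H)$ is perfect. By Propositions \ref{open} and \ref{extend} and Lemma \ref{window}, it satisfies the conditions on the fibres, and $\Phi$ is fully faithful.

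Conversely let $E$ satisfy these conditions. It is normal by Lemma \ref{window}. Apply Lemma \ref{minimal} to the maximal charts of $Y$; in case (b) their closed orbits are points of $L$. We find that $E|_Y$ is a bundle. Then $E|_Y\cong\xi^\circ(H)$ by Proposition \ref{open}, and $E\cong\Phi(H)$ by Proposition \ref{extend}.

The functors $\xi^\circ$, $C$ and $\theta$ are exact. The homogeneous pieces of the terms of $\theta C\xi^\circ(H)$ are finite sums of the bundles in the table of \S2.2. They are flat over $S$ and commute with pull-back, which gives the base change property. Finally, for symmetric $\Omega$, conjugation preserves normality and commutes with $\xi^\circ$ and with restriction to $Y$. This gives (c).
\end{proof}

\subsection{Computation of the second Chern class}

From now on we are in case (b). Let $k$ be a field and put $\MHS_k=\MHS(\operatorname{Spec}k)$. For a finitely supported array $h=(h^m)$ of nonnegative integers, set
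\[
a_h^m=\sum_{m'\ge m}h^{m'},\qquad b_h^m=\sum_{m'\le m-\one}h^{m'}.
\]
Let $H\in\MHS_k$ have Hodge numbers $h$, and let $s^{p,q}=\dim\Gr_F^p\Gr_G^qV$. Splitting $F$ and $G$ simultaneously gives $\dim(F^p\cap G^q)=a_s^{p,q}$.

The structure $H$ is an iterated extension of the rank one structures $k_{m'}$ of type $m'$. The complex $K(k_{m'})_m$ is quasi-isomorphic to $k$ if $m'\ge m$, to $k[-1]$ if $m'\le m-\one$, and to $0$ otherwise. As $K$ is exact,
\begin{equation}\label{bounds}
\dim H^0(K(H)_m)\le a_h^m,\quad \dim H^1(K(H)_m)\le b_h^m,\quad \chi(K(H)_m)=a_h^m-b_h^m.
\end{equation}

\begin{definition}
A \emph{perverse extension} of $H$ is an equivariant perfect complex $E$ on $\PP$, with an isomorphism $E|_Y\cong\xi^\circ(H)$, such that $\cH^0(E)$ is torsion-free and $\cH^i(E)=0$ for $i\ne0,1$.
\end{definition}

Then $\cH^1(E)$ has finite length, and $\cH^0(E)$ is a subsheaf of finite colength of $\xi(H)$. Both $\xi(H)$ and $\Phi_\Omega(H)$ are perverse extensions.

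\begin{lemma}\label{chern}
Every perverse extension satisfies $c_2(E)=\sum_m(a_h^m-\chi(E_m))\ge\alpha(H)$, with equality only if $E\cong\xi(H)$. In particular
\[
\alpha(H)=\sum_m(a_h^m-a_s^m),\qquad c_2(\Phi_\Omega(H))=c_\Omega(h):=\sum_{m\notin\Omega}a_h^m+\sum_{m\in\Omega}b_h^m .
\]
\end{lemma}

\begin{proof}
All first Chern classes vanish, by restriction to $L$. Hence
\begin{equation}\label{length}
c_2(E)-\alpha(H)=\operatorname{length}\big(\xi(H)/\cH^0(E)\big)+\operatorname{length}\cH^1(E)=\sum_m(a_s^m-\chi(E_m)).
\end{equation}
Moreover $a_h^m=a_s^m$ when $|p|$ or $|q|$ is large. So $c_2(E)-\sum_m(a_h^m-\chi(E_m))$ is well defined and depends only on $H$. Taking $E=\Phi_\Omega(H)$ shows that it is additive in exact sequences. Taking $E=\xi(H)$ shows that it vanishes in rank one.
\end{proof}

The formula for $\alpha$ is Penacchio's formula $\frac12\sum(p+q)^2(h^{p,q}-s^{p,q})$ after summation by parts.

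When the Hodge weights $p+q$ are bounded below, sheaves suffice. After a Tate twist we may take the bound to be $0$.

\begin{corollary}\label{sheaves}
For any $S$, the functor $\Phi_{\Omega_0}$ is an exact equivalence from the objects of $\MHS(S)$ with $W_{-1}=0$ to the category $\mathcal S(S)$ of equivariant sheaves $E$ such that:
\begin{itemize}
\item[(i)] $E$ is a bundle on $S\times Y$, each $E_x|_L$ is trivial, and the weights of $H^0(L,E_x|_L)$ satisfy $p+q\ge0$;
\item[(ii)] on $U_0$, locally on $S$, there is an exact sequence $0\to A_{-1}\to A_0\to E\to0$, where $A_l$ is finite free with generators of total degree $p+q=l$.
\end{itemize}
These sheaves are flat over $S$ and have torsion-free fibres. The tensor product of Hodge structures corresponds to the tensor product of sheaves modulo the sections supported on $S\times P$.
\end{corollary}

\begin{proof}
For $p+q\le1$ we have $b_h^{p,q}=0$, so \eqref{K} is surjective by \eqref{bounds}. Its kernel is then a bundle that commutes with base change. Thus $\Phi_{\Omega_0}(H)$ is a flat sheaf.

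In a fibre, choose a basis splitting $F$ and $G$. By the same surjectivity, each basis vector has a bidegree $(a,b)$ with $a+b\ge0$. It contributes the module $u^{-a}v^{-b}(u,v)^{a+b}$ on $U_0$. This module is torsion-free and has a resolution as in (ii). Lemma \ref{minimal} gives (ii) over $S$. Conversely, (i) and (ii) imply $E\in\Inst_{\Omega_0}(S)$, and (i) gives $W_{-1}=0$.

The multiplication $\Phi_{\Omega_0}(H)\otimes\Phi_{\Omega_0}(H')\to\Phi_{\Omega_0}(H\otimes H')$ is an isomorphism on $Y$, and its target has no sections supported on $S\times P$. It is surjective in the fibres because $(u,v)^l(u,v)^{l'}=(u,v)^{l+l'}$. So it is surjective in each degree, by Nakayama's lemma.
\end{proof}

\subsection{Extensions and derived categories}

The Rees bundle does not preserve extension groups: $\Ext^1(k_\one,k_0)\ne0$, whereas $H^1(\PP,\cO)=0$. The Rees complex preserves them all. Compare \cite[\S1.5]{Ka} for the corresponding property of Kapranov's connections.

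\begin{theorem}\label{derived}
The functor $\Phi_\Omega$ is an equivalence from $D^b(\MHS_k)$ to the category of equivariant perfect complexes $E$ on $\PP$ such that the cohomology sheaves of $E|_L$ are trivial bundles and the weights of $E|_P$ lie in $\partial\Omega$. For symmetric $\Omega$, the same holds for real mixed Hodge structures and complexes of sheaves with real structure.
\end{theorem}

\begin{proof}
By Proposition \ref{extend}, Lemma \ref{window} and the perfectness of $\Phi_\Omega(H)$, it suffices to prove the corresponding statement for $\xi^\circ$ on $Y$.

By Proposition \ref{open}, the image of $\MHS_k$ is closed under extensions. So $\xi^\circ$ is bijective on $\operatorname{Hom}$ and $\Ext^1$, and consequently injective on $\Ext^2$. As $Y$ is covered by two affine charts, equivariant bundles on $Y$ have no $\Ext^i$ for $i\ge2$. Thus $\Ext^2$ vanishes in $\MHS_k$, and so do the higher Yoneda groups. This gives full faithfulness on $D^b$.

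Let $E$ be a perfect complex on $Y$ satisfying the condition on $L$, and write $\cH^n=\cH^n(E)$. There are exact sequences
\begin{equation}\label{tor}
0\to\cH^n/u_0\cH^n\to\cH^n(E|_L)\to\ker\big(u_0:\cH^{n+1}(-1)\to\cH^{n+1}\big)\to0.
\end{equation}
Let $\cT\subset\cH^n$ be the $u_0$-power torsion. Let $A$ and $B$ be the kernel and cokernel of $u_0:\cT(-1)\to\cT$. By \eqref{tor}, $A$ is a quotient of a trivial bundle on $L$. Also $B\subset\cH^n/u_0\cH^n$ is a subsheaf of a trivial bundle. Hence $H^1(A(-1))=H^0(B(-1))=0$, and
\[
\chi(\cT(-1))-\chi(\cT(-2))=\chi(B(-1))-\chi(A(-1))\le0 .
\]
The left side is the multiplicity of $\cT$ along $L$, so $\cT$ has finite support. Then $B=0$, being a torsion subsheaf of a bundle on $L$, and therefore $\cT=0$.

Now \eqref{tor} shows that the derived restriction of each $\cH^n$ to $L$ is a trivial bundle. By Lemma \ref{minimal} and Proposition \ref{open}, $\cH^n$ comes from $\MHS_k$. Full faithfulness implies that $E$ comes from $D^b(\MHS_k)$.

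In the real case, the extension groups on $Y$ are real forms of the complex ones, and the sheaves $\cH^n$ inherit real structures. The proof is unchanged.
\end{proof}

\subsection{Minimality of the Rees complexes}

An \emph{extension functor} is an additive functor $\sigma$ that assigns a perverse extension to each $H\in\MHS_k$, the isomorphism $\sigma(H)|_Y\cong\xi^\circ(H)$ being natural. It is \emph{exact} if it sends short exact sequences to distinguished triangles. It is \emph{defined in families} if there is an additive functor $\tilde\sigma$ from $\MHS({\bf A}^1_k)$ to equivariant perfect complexes on ${\bf A}^1\times\PP$, with natural isomorphisms $\tilde\sigma(H)_t\cong\sigma(H_t)$ for $t\in k$.

\begin{theorem}\label{optimal}
Let $k$ be infinite, and let $\sigma$ be an extension functor that is exact or defined in families.
\begin{itemize}
\item[(i)] There is a staircase $\Omega$ such that $c_2(\sigma(H))\ge c_2(\Phi_\Omega(H))$ for all $H$. Equality holds for all $H$ if and only if $\sigma\cong\Phi_\Omega$.
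\item[(ii)] If $c_2(\Phi_{\Omega'}(H))\le c_2(\Phi_\Omega(H))$ for all $H$, then $\Omega'=\Omega$. So the $\Phi_\Omega$ are exactly the minimal functors of this kind.
\item[(iii)] The functor $\sigma$ does not commute with Tate twists, and not all its values are sheaves.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that $\sigma$ is exact if it is defined in families. Given $0\to A\to H\to B\to0$, push out the constant sequence over ${\bf A}^1$ along multiplication by $t$ on $A$. By Proposition \ref{open} this gives a sequence $A\to\tilde H\to B$ in $\MHS({\bf A}^1)$. It is split at $t=0$, and isomorphic to the given sequence at $t\neq0$. The map $\tilde\sigma\tilde H\to\tilde\sigma B$ factors through the cone of $\tilde\sigma A\to\tilde\sigma\tilde H$. By additivity, the resulting map from the cone is an isomorphism at $t=0$. As $\PP$ is proper, it is an isomorphism over a neighbourhood of $0$, hence at some $t\ne0$. So $\sigma$ is exact.

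Define
\[
\Omega=\{m:\ H^0(\sigma(k_{m'})_m)\ne0\text{ for some }m'\}.
\]
By torsion-freeness, $\Omega$ is stable under decreasing either coordinate. By induction on the rank, $H^0(\sigma(H)_m)=0$ for all $H$ when $m\notin\Omega$. The natural map $\sigma(H)\to C(\sigma(H)|_Y)$ gives maps $\sigma(H)_m\to K(H)_m$, which are injective on $H^0$. We claim that
\begin{equation}\label{onto}
H^1(\sigma(H)_m)\to H^1(K(H)_m)\ \text{ is surjective for }m\in\Omega.
\end{equation}
Both sides are right exact in $H$, so we may assume that $H=k_{m''}$. The target is zero unless $m''\le m-\one$, so we assume this too. Choose $m'$ with $H^0(\sigma(k_{m'})_m)\ne0$; necessarily $m'\ge m$.

Consider the extension $0\to k_{m''}\to H'\to k_{m'}\to0$ with basis $e'',e'$, in which $W$ and $F$ are split by $e'',e'$, and $G$ is split by $e'',e'+e''$. For $m=(p,q)$ we have $F^p=\langle e'\rangle$ and $G^q=\langle e'+e''\rangle$, so $K(H')_m$ is acyclic. The connecting maps of the triangle $\sigma(k_{m''})\to\sigma(H')\to\sigma(k_{m'})$ give a commutative square
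\[
\begin{array}{ccc}
H^0(\sigma(k_{m'})_m)&\longrightarrow&H^1(\sigma(k_{m''})_m)\\
\downarrow&&\downarrow\\
H^0(K(k_{m'})_m)&\xrightarrow{\ \sim\ }&H^1(K(k_{m''})_m).
\end{array}
\]
The left arrow is a nonzero injection into a line. So the right arrow is surjective, which proves \eqref{onto}.

The set $\Omega$ meets the row and the column of every $m'$, since $\cH^0(\sigma(k_{m'}))$ has finite colength in $\xi(k_{m'})$. Suppose that it contained the row of index $q$. By \eqref{onto}, $\cH^1(\sigma(k_{(0,q-1)}))$ would be nonzero in all the degrees $(p,q)$ with $p\ge1$, contradicting its finite length. Columns are treated alike. So $\Omega$ is a staircase.

Now apply Lemma \ref{chern}. For $m\notin\Omega$, the term $a_h^m-\chi(\sigma(H)_m)$ is at least $a_h^m$, with equality only if $\sigma(H)_m$ is acyclic. For $m\in\Omega$ it is at least $b_h^m$, by \eqref{bounds} and \eqref{onto}, with equality only if $\sigma(H)_m\to K(H)_m$ is a quasi-isomorphism. This proves the inequality. If equality holds, $\sigma(H)$ is normal, and Proposition \ref{extend} identifies it naturally with $\Phi_\Omega(H)$. This proves (i).

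Lemma \ref{chern} shows that $c_2(\Phi_\Omega(k_m))=0$ exactly when $m\in\partial\Omega$. The hypothesis of (ii) thus gives $\partial\Omega\subset\partial\Omega'$. A border has exactly one point on each line $m+\Z\one$, and it determines its staircase. Hence $\Omega=\Omega'$.

If $\sigma$ commuted with Tate twists, we would have $\Omega+\one=\Omega$, which is impossible for a staircase. Finally, for $m\in\Omega$, \eqref{onto} gives $\cH^1(\sigma(k_{m-\one}))\ne0$.
\end{proof}

\section{Moduli of mixed Hodge structures and instantons}

\subsection{Review of Deligne's operator}

Fix $h$ and a bigraded space $V=\bigoplus V^{p,q}$ of dimension $r$, with $\dim V^{p,q}=h^{p,q}$. Let $W,F_0,G_0$ be the filtrations by $p+q$, $p$ and $q$. Let $\End^{a,b}$ be the space of endomorphisms of bidegree $(a,b)$, and put
\[
\mathfrak n=\bigoplus_{a<0,\,b<0}\End^{a,b},\qquad N_h=1+\mathfrak n,\qquad \GL_h=\prod\GL(V^{p,q}).
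\]
For $\delta\in N_h$, the triple $H_\delta=(W,F_0,\delta G_0)$ is a mixed Hodge structure with graded part $V$. The next result is due to Deligne \cite{De2} over $\C$. We recall the argument, which works over any base.

\begin{proposition}\label{deligne}
A family of mixed Hodge structures with an identification of its bigraded part with $V\otimes\cO_S$ is isomorphic to $H_\delta$, compatibly with this identification, for a unique $\delta\in N_h(S)$ and by a unique isomorphism. The stack of families with Hodge numbers $h$ is therefore $[N_h/\GL_h]$.
\end{proposition}

\begin{proof}
Condition \eqref{opp} makes each $\Gr^W_n$ the direct sum of its Hodge pieces. Locally, lift bases of these pieces to get splittings $\varphi_F$ of $(W,F)$ and $\varphi_G$ of $(W,G)$. They are unique up to right multiplication by the groups
\[
N_F=1+\bigoplus_{a+b<0,\,a\ge0}\End^{a,b},\qquad N_G=1+\bigoplus_{a+b<0,\,b\ge0}\End^{a,b}.
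\]
The bidegrees occurring in $N_F$, $N_h$ and $N_G$ partition $\{a+b<0\}$. By induction on $-(a+b)$, the product map $N_F\times N_h\times N_G\to1+W_{-1}\End$ is bijective. So there is exactly one choice with $\delta=\varphi_F^{-1}\varphi_G\in N_h$. By uniqueness, the local choices glue.
\end{proof}

\subsection{The possible discrete invariants}

In the rest of this section $k=\C$. Write $s\preceq h$ if the two arrays have the same row and column sums and $a_s^m\le a_h^m$ for all $m$. Put $d(h)=\sum_mh^mb_h^m=\dim N_h$. Let $N_h^s\subset N_h$ be the locus where $\dim\Gr_F^p\Gr_G^q=s^{p,q}$ for all $p,q$.

\begin{theorem}\label{strata}
\begin{itemize}
\item[(i)] A complex mixed Hodge structure with invariants $(h,s)$ exists if and only if $s\preceq h$. A real one exists if and only if, in addition, $h$ and $s$ are symmetric.
\item[(ii)] For $s\preceq h$, the variety $N_h^s$ is smooth and irreducible of dimension $d(h)-d(s)$. Its closure is the union of the $N_h^{s'}$ with $s\preceq s'$.
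\item[(iii)] The maximum of $\alpha$ on $N_h$ is $c(h)=\sum_m\min(a_h^m,b_h^m)$. If $h$ is symmetric, it is attained by a real structure.
\end{itemize}
\end{theorem}

The closure order on orbits of pairs of flags is classical. We recover it from a variant of the bioriented flag manifolds of \cite{Ci}, which also controls the real points. The decomposition \eqref{slice} below is that of Kazhdan and Lusztig \cite[Lemma A.4]{KL}.

\begin{proof}
The row and column sums of both arrays are the dimensions of $\Gr_F$ and $\Gr_G$. With \eqref{bounds}, this shows that $s\preceq h$ is necessary. In the real case, symmetry follows by conjugation.

\emph{Closures of orbits.} The pairs $(F,G)$ in relative position $s$ form one $\GL(V)$-orbit $O_s$. Its normal space is $\End/(F^0\End+G^0\End)$, of dimension $d(s)$. Choose $N$ such that $s$ is supported in $(-N,N)^2$. Let $X_s$ be the variety of systems of subspaces $(M^m)$, $m\in[-N,N]^2$, decreasing in $m$, with $\dim M^m=a_s^m$.

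To construct such a system, first choose the flag $(M^{p,p})$, and then proceed by increasing $|p-q|$. For $p>q$ the only constraint is $M^{p,q+1}\subset M^{p,q}\subset M^{p-1,q}$, and symmetrically for $p<q$. So $X_s$ is a tower of Grassmann bundles. It is smooth, projective and irreducible. Map it to pairs of flags by $F^p=M^{p,-N}$ and $G^q=M^{-N,q}$. We claim that the image is
\begin{equation}\label{closure}
\{(F,G):\ \dim(F^p\cap G^q)\ge a_s^{p,q}\ \text{ for all }p,q\}.
\end{equation}
It is clearly contained in this set. Conversely, given such a pair, choose $M^{p,q}\subset F^p\cap G^q$ by decreasing $p+q$, with $M^{p,q}=0$ if $p=N$ or $q=N$. This is possible because
\[
\dim(M^{p+1,q}+M^{p,q+1})\le a_s^{p+1,q}+a_s^{p,q+1}-a_s^{p+1,q+1}=a_s^{p,q}-s^{p,q}\le a_s^{p,q}.
\]
The preimage of $O_s$ in $X_s$ is open and nonempty. Hence \eqref{closure} is the closure of $O_s$.

\emph{The complex case.} Let $N'=1+\bigoplus_{a\ge0,\,b<0}\End^{a,b}$, a group that fixes $F_0$. By induction on $-b$, the product identifies $N'\times N_h$ with $1+\bigoplus_{b<0}\End^{a,b}$. Therefore
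\begin{equation}\label{slice}
(g,\delta)\longmapsto g\delta G_0
\end{equation}
is an isomorphism from $N'\times N_h$ onto the open cell centred at $G_0$. The flags $G$ with $(F_0,G)\in O_s$ form an orbit of the connected group $\operatorname{Stab}(F_0)$, of codimension $d(s)$. Its preimage under \eqref{slice} is $N'\times N_h^s$. By \eqref{closure}, $G_0$ is in the closure of this orbit when $s\preceq h$. This proves (ii) and the complex part of (i).

\emph{The real case.} Let $s\preceq h$ be symmetric arrays, and give $V$ a real structure with $\overline{V^{p,q}}=V^{q,p}$. Then $(M^{p,q})\mapsto(\overline{M^{q,p}})$ is a real structure on $X_s$. Over the pair $(F_0,\overline{F_0})$, the choices above can be made so that $M^{q,p}=\overline{M^{p,q}}$. Indeed, for $p=q$ the two subspaces bounding $M^{p,p}$ are real. We obtain a real point of the smooth irreducible variety $X_s$. It is a limit of real points of any nonempty Zariski open subset. So there are flags $F$ arbitrarily close to $F_0$ with $(F,\overline F)\in O_s$.

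Taking imaginary parts in $\End=(F_0^0\End+\overline{F_0^0\End})\oplus\mathfrak n$ gives
\[
\End=F_0^0\End+\End_\R+\sqrt{-1}\,\mathfrak n_\R .
\]
So the map $(g,\eta)\mapsto ge^{\sqrt{-1}\eta}F_0$ on $\GL(V_\R)\times\mathfrak n_\R$ is a submersion at $(1,0)$. Hence some $F=e^{\sqrt{-1}\eta}F_0$ has $(F,\overline F)\in O_s$. Since $\eta$ acts trivially on $\Gr^W$, the pair $(W,F)$ is a real mixed Hodge structure with Hodge numbers $h$.

\emph{The maximum.} We always have $a_s^m\ge\max(0,a_h^m-b_h^m)$, by \eqref{bounds}. Equality holds for all $m$ when the two flags are in general position. The corresponding array satisfies $s\preceq h$, and it is symmetric if $h$ is. Now (i) and Lemma \ref{chern} give (iii).
\end{proof}

\begin{corollary}
Among the perfect complexes on $N_h\times\PP$ whose fibre at each $\delta$ is a perverse extension of $H_\delta$, the least value of $c_2$ is $c(h)$. It is attained by a Rees complex, which has fibres $\xi(H_\delta)$ over a dense open set.
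\end{corollary}

\begin{proof}
The number $c_2$ is constant in the family and is at least $\alpha$ in each fibre. So it is at least $c(h)$. The function $\epsilon(p,q)=a_h^{p,q}-b_h^{p,q}=\dim F^p+\dim G^q-r$ is nonincreasing. It is $\ge0$ when $p$ or $q$ is very negative, and $\le0$ when $p$ or $q$ is very positive. Hence $\Omega=\{\epsilon>0\}\cup\{\epsilon=0,\ p+q\le0\}$ is a staircase, and $c_\Omega(h)=c(h)$. By Lemma \ref{chern}, $\Phi_\Omega(H_\delta)\cong\xi(H_\delta)$ on the open stratum.
\end{proof}

\noindent{\bf Example:} Take a basis $e_0,e_1,e_2$ of types $(0,0),(1,1),(2,2)$, with $\delta e_1=e_1+\mu e_0$ and $\delta e_2=e_2+\lambda e_1+\nu e_0$. Only the four degrees in $\{1,2\}^2$ contribute to $\alpha$. It counts the nonzero entries in the list
\[
(\lambda,\nu),\qquad(\mu,\nu),\qquad\nu,\qquad\nu-\lambda\mu .
\]
Its values are $0,1,3,4$. In particular they need not fill an interval.

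\subsection{The Uhlenbeck space}

The Uhlenbeck space $M_0(r,c)$ is the affine quotient by $\GL_c$ of the scheme of data
\[
B_1,B_2\in\End(\C^c),\quad i:V\to\C^c,\quad j:\C^c\to V,\qquad[B_1,B_2]+ij=0 .
\]
We use the following facts, for which see \cite[\S2]{NY} and \cite[Chapters 2, 3]{Na}. A point consists of a bundle $E$ with $c_2(E)=c'\le c$, a framing $E|_L\cong V\otimes\cO_L$, and an effective cycle of degree $c-c'$ on $U_0$. It is represented by the direct sum of two data. One has diagonal $B_1,B_2$ and $i=j=0$, and gives the cycle. The other has size $c'$, and $E$ is the cohomology of its monad
\[
\cO(-1)^{c'}\xrightarrow{(\beta_1,\ \beta_2,\ u_0j)}\cO^{c'}\oplus\cO^{c'}\oplus(V\otimes\cO)\xrightarrow{(-\beta_2,\ \beta_1,\ u_0i)}\cO(1)^{c'},\qquad\beta_l=u_0B_l-u_l .
\]
Let $\rho(t)$ act on $V^{p,q}$ by $t_1^pt_2^q$. Let $\T$ act on the plane, and through $\rho$ on the framing. By \cite[Lemma 2.8]{NY}, the action on the data is
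\[
(B_1,B_2,i,j)\mapsto(t_1B_1,\ t_2B_2,\ i\rho(t)^{-1},\ t_1t_2\rho(t)j).
\]

\begin{theorem}\label{uhl}
The formula
\[
\delta=1+\sum_{a,b\ge0}jB_2^bB_1^ai
\]
defines a closed immersion of the fixed scheme $M_0(r,c)^\T$ into $N_h$. Its image is $\{\delta:\alpha(H_\delta)\le c\}$. The point above $\delta$ is the bundle $\xi(H_\delta)$ with the cycle $(c-\alpha(H_\delta))[P]$. The immersion is an isomorphism if and only if $c\ge c(h)$. For such $c$, the stack of mixed Hodge structures with Hodge numbers $h$ is $[M_0(r,c)^\T/\GL_h]$.
\end{theorem}

\begin{proof}
By the first fundamental theorem \cite{Pr}, the functions on $M_0(r,c)$ are generated by the traces $\operatorname{tr}w$ and the entries of the matrices $jwi$, where $w$ runs through the words in $B_1,B_2$. The relation $B_1B_2=B_2B_1-ij$ expresses each $jwi$ as a noncommutative polynomial in the $jB_2^bB_1^ai$.

On the fixed scheme, every function of nonzero weight vanishes. This applies to the traces of nonempty words, and to all components of $jB_2^bB_1^ai$ except the one in $\End^{-a-1,-b-1}$. Thus the sum defining $\delta$ is finite, it takes values in $N_h$, and its entries generate the ring of the fixed scheme. We have a closed immersion.

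At a fixed point, the traces of the powers of $B_1$ and $B_2$ vanish, so both matrices are nilpotent. Hence the cycle is supported at $P$, and $\beta_l$ is invertible on $U_l$. The bundle $E$ is trivialized on $U_1$ and on $U_2$, compatibly with the framing, by
\[
e\mapsto(0,\ -u_0\beta_1^{-1}ie,\ e),\qquad e'\mapsto(u_0\beta_2^{-1}ie',\ 0,\ e').
\]
Add to the first section the image of $u_0\beta_2^{-1}\beta_1^{-1}ie$ under the first map of the monad. This kills its second component, and shows that the transition function is
\[
e'=(1+u_0^2\,j\beta_2^{-1}\beta_1^{-1}i)\,e=\Big(1+\sum_{a,b\ge0}u^{-a-1}v^{-b-1}jB_2^bB_1^ai\Big)e .
\]
The bundle $\xi^\circ(H_\delta)$ has the frames $\delta(e)u^{-p}v^{-q}$ on $U_1$ and $e\,u^{-p}v^{-q}$ on $U_2$, for $e\in V^{p,q}$. Their transition function is the same. A bundle on $\PP$ is determined by its restriction to $Y$, so $E\cong\xi(H_\delta)$ as framed bundles. In particular $\alpha(H_\delta)=c'\le c$.

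Conversely, suppose that $\alpha(H_\delta)\le c$. The framed bundle $\xi(H_\delta)$, with the cycle $(c-\alpha(H_\delta))[P]$, is a fixed point. If $\delta'$ is its image, there is a framed isomorphism $\xi(H_{\delta'})\cong\xi(H_\delta)$. Such an isomorphism is unique, because both bundles are trivial on a general line. It is therefore equivariant. Propositions \ref{open} and \ref{deligne} give $\delta'=\delta$.

A closed immersion into the reduced scheme $N_h$ is an isomorphism exactly when it is surjective. We conclude by Theorem \ref{strata}(iii) and Proposition \ref{deligne}.
\end{proof}

\begin{corollary}
Every mixed Hodge structure over $\C((t))$ extends over $\C[[t]]$, so its Rees bundle has a limit as an equivariant ideal instanton. It need not have a limit among equivariant bundles trivial on $L$, even after a finite base change.
\end{corollary}

\begin{proof}
Conjugation by $\rho(t^{-l},t^{-l})$ multiplies $\End^{-a,-b}$ by $t^{l(a+b)}$. For large $l$ it makes $\delta$ integral, and Theorem \ref{uhl} gives the limit.

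In the example of \S4.2, take $\lambda=\nu=1$ and $\mu=t^{-1}$, so that $\alpha=4$. The function $\lambda\mu/\nu$ is $\GL_h$-invariant and has a pole. So $\nu$ vanishes at the closed point of every integral model, and there $\alpha<4$. A family of bundles has constant $c_2$, which excludes such a limit.
\end{proof}

\section{Stratifications and variations of Hodge structure, perspectives}

\subsection{Flattening stratification}

The relative Rees sheaf of \cite{Pe1} is built from the sheaf-theoretic intersections $F^p\cap G^q$. Suppose that the filtrations are opposed, that $F^0=G^0=V$, and that {\bf (H)} holds for $(W,F)$ and $(W,G)$. It is conjectured in \cite[\S3.3.3]{Pe1} that the flattening stratification of this sheaf is then the stratification by $\alpha$.

\begin{proposition}
This conjecture is false. On the other hand, let $H\in\MHS(S)$ with $S$ a connected noetherian scheme, and let $\Omega$ be a staircase containing all the types of $H$. Then the flattening strata of $\cH^1(\Phi_\Omega(H))$ are the level sets of $\alpha$.
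\end{proposition}

\begin{proof}
Over ${\bf A}^1$, take $e$ of type $(0,0)$ and $f$ of type $(1,1)$, with $F^1=\langle f\rangle$ and $G^1=\langle f+te\rangle$. All the hypotheses hold. The relative Rees sheaf has no $\C[t]$-torsion, so it is flat and has a single stratum. But $\alpha=0$ at $t=0$, and $\alpha=1$ elsewhere.

The sheaf $\cH^1(\Phi_\Omega(H))=\bigoplus_{(p,q)\in\Omega}V/(F^p+G^q)$ is coherent, is supported on $S\times P$, and commutes with base change. For $m\notin\Omega$ we have $a_h^m=0$. By \eqref{bounds} it follows that $\cH^0(\Phi_\Omega(H_x))=\xi(H_x)$. By \eqref{length}, the Hilbert polynomial of the fibre of $\cH^1$ at $x$ is the constant $c_\Omega(h)-\alpha(H_x)$.
\end{proof}

\subsection{Variations of mixed Hodge structure}

Let $S$ be a connected complex manifold. A variation of complex mixed Hodge structure is a local system with a flat filtration $W$, a holomorphic filtration $F$ and an antiholomorphic filtration $G$. The filtrations are opposed in each fibre, and $F$ and $G$ satisfy Griffiths transversality. After a Tate twist, $W_{-1}=0$.

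We regard $S$ as a space ringed by the sheaf $\cA$ of complex-valued real-analytic functions. This is the restriction of $\cO_{S\times\overline S}$ to the diagonal, so it realizes the doubling of the base proposed in \cite[\S5.4]{Pe1}. The following notion is modelled on Simpson's variations of twistor structure \cite{Si}.

\begin{definition}
A \emph{flat twistor connection} on $E\in\mathcal S(S)$ is a pair of $\cO_{\PP}$-linear maps of degree $0$,
\[
\nabla':E\to\cA^{1,0}\otimes E(D_1),\qquad\nabla'':E\to\cA^{0,1}\otimes E(D_2),
\]
satisfying the Leibniz rules for $\partial$ and $\bar\partial$, and such that $\nabla'+\nabla''$ is flat over the open orbit of $\PP$.
\end{definition}

\begin{theorem}\label{var}
The functor $\Phi_{\Omega_0}$ is an exact equivalence between variations of complex mixed Hodge structure with $W_{-1}=0$ and the sheaves in $\mathcal S(S)$ equipped with a flat twistor connection. Real variations correspond to objects with a real structure exchanging $\nabla'$ and $\nabla''$.
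\end{theorem}

\begin{proof}
Flat real-analytic connections are equivalent to local systems. A real-analytic subbundle is holomorphic exactly when it is stable under the $(0,1)$-part of the connection, and antiholomorphic exactly when it is stable under the $(1,0)$-part. By Lemma \ref{auto}, a variation is therefore an object of $\MHS(S)$ with a flat connection $\nabla'+\nabla''$ that preserves $W$ and satisfies
\[
\nabla'F^p\subset\cA^{1,0}\otimes F^{p-1},\qquad\nabla'G^q\subset\cA^{1,0}\otimes G^q,
\]
\[
\nabla''F^p\subset\cA^{0,1}\otimes F^p,\qquad\nabla''G^q\subset\cA^{0,1}\otimes G^{q-1}.
\]

By Corollary \ref{sheaves}, every $E\in\mathcal S(S)$ is of the form $\Phi_{\Omega_0}(H)$. Over the open orbit, a flat twistor connection on $E$ is the same thing as a flat connection on $V$. It has at most one extension to $\PP$, since all the modules involved embed in their localizations.

In degree $(p,q)$, the sheaf $E(D_1)$ has the piece $F^{p-1}\cap W_{p+q}$ on $U_2$ and the piece $G^q\cap W_{p+q}$ on $U_1$. So $\nabla'$ extends to $Y$ exactly when it preserves $W$ and satisfies the two displayed conditions on $\nabla'$. It then extends to $U_0$ as well. Indeed, $E_{p,q}$ vanishes unless $p+q\le0$. In that case $\nabla'$ sends $E_{p,q}=F^p\cap G^q$ into $\cA^{1,0}\otimes E_{p-1,q}$, and $E_{p-1,q}=E(D_1)_{p,q}$. The operator $\nabla''$ is treated symmetrically.

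Compatibility of a morphism or of a real structure with the connection is tested on the open orbit. The theorem now follows from Corollary \ref{sheaves} and Theorem \ref{main}(c).
\end{proof}

\begin{center}
{\bf Dictionary without the hypothesis (H).}\\[2mm]
\begin{tabular}{|c||c|}
\hline
Hodge theory&Equivariant objects on $\PP$\\ \hline
$\MHS(S)$&$\Inst_\Omega(S)$\\ \hline
families with $W_{-1}=0$&$\mathcal S(S)$\\ \hline
variations with $W_{-1}=0$&$\mathcal S(S)$ with flat twistor connection\\ \hline
moduli with Hodge numbers $h$&$[M_0(r,c)^\T/\GL_h]$, $c\ge c(h)$\\ \hline
drop of $\alpha$&charge concentrating at $P$\\ \hline
\end{tabular}
\end{center}

\subsection{Perspectives}

The Hodge numbers are locally constant for an object of $\Inst_\Omega(S)$. A limit mixed Hodge structure whose weight filtration has been changed by the monodromy therefore cannot occur as a special fibre in this dictionary. We have not found a description of such limits, or of admissibility, on the projective plane. The scheme structure of $M_0(r,c)^\T$ for $c<c(h)$ also remains to be determined.

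\end{document}
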